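\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fl}{fl}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cp}{\lozenge}

\begin{document}
\title[A lower bound theorem for centrally symmetric pseudomanifolds]
{On the fundamental group and the lower bound theorem for centrally symmetric pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
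We determine the least possible value of $g_2$ for a centrally symmetric normal pseudomanifold of dimension at least three, in terms of the minimal number of generators of its fundamental group. This solves a problem of Klee-Nevo-Novik-Zheng. We also prove a relative form of the inequality of Murai-Novik, and a bound in terms of the fundamental group of the quotient by the involution.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of edges of a centrally symmetric triangulation. Central symmetry forces a triangulation to have more edges than the classical lower bound theorem requires, and so does a large fundamental group. We determine exactly how these two effects combine.

To be more precise, let $d \geq 4$ and let $\Delta$ be a normal pseudomanifold of dimension $d-1$ (Section \ref{ss notation}), for instance a triangulation of a closed connected manifold. Let $f_0$ and $f_1$ be its numbers of vertices and edges, let $m(\Delta)$ be the minimal number of generators of $\pi_1(\Delta)$, and set
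\[ g_2(\Delta)=f_1-df_0+\binom{d+1}{2} . \]
The lower bound theorem states that $g_2(\Delta) \geq 0$ (\cite{Wa}, \cite{Ka}, \cite{Fo}). Proving a conjecture of Kalai, Murai-Novik \cite{MN} improved it to
\begin{equation} \label{eqn MN}
 g_2(\Delta) \geq \binom{d+1}{2} m(\Delta) .
\end{equation}
The version with the first Betti number had been obtained in \cite{NS} and \cite{Mu}. When $\Delta$ is centrally symmetric, there is another improvement:
\begin{equation} \label{eqn CJT}
 g_2(\Delta) \geq \binom{d}{2}-d .
\end{equation}
This is due to Stanley \cite{St} for polytopes. The general case was conjectured by Klee-Nevo-Novik-Zheng \cite[Conjecture 8.1]{KNNZ} and proved by Cruickshank-Jackson-Tanigawa \cite{CJT}, and Shi-Wang \cite{SW} recently described the case of equality. In \cite[Section 8]{KNNZ}, Klee-Nevo-Novik-Zheng also raised the problem of sharpening (\ref{eqn CJT}) by a term which reflects the topology of $\Delta$. The expected inequality, which goes back to their discussion, is (\ref{eqn floor}) below. Our main result is:

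\begin{theorem} \label{thm intro main} (Theorem \ref{thm main}, Example \ref{ex sharp})
Let $\Delta$ be a centrally symmetric normal pseudomanifold of dimension $d-1 \geq 3$. Then
\begin{equation} \label{eqn floor}
 g_2(\Delta) \geq 2\binom{d+1}{2}\left\lfloor \frac{m(\Delta)}{2} \right\rfloor+\binom{d}{2}-d .
\end{equation}
Moreover, for every $m \geq 0$, the minimum of $g_2(\Delta)$ over all such $\Delta$ with $m(\Delta)=m$ is
\[ \binom{d+1}{2}m+\binom{d}{2}-d \quad \mbox{if $m$ is even}, \qquad \binom{d+1}{2}m \quad \mbox{if $m$ is odd}. \]
\end{theorem}
\noindent
In particular, (\ref{eqn floor}) holds with $m(\Delta)$ replaced by the first Betti number over any field. For odd $m(\Delta)$ the inequality follows from (\ref{eqn MN}), and for $m(\Delta)=0$ it is (\ref{eqn CJT}). The new content is that the two bounds add up whenever $m(\Delta)$ is even. We do not use \cite{CJT}, and so we also obtain another proof of (\ref{eqn CJT}). We do not classify the cases of equality.

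Our starting point is the method of Bagchi-Datta \cite{BD2}, Murai \cite{Mu} and Murai-Novik \cite{MN}. An ordering of the vertices produces a set of generators of $\pi_1(\Delta)$, and the rigidity of the vertex links bounds the average size of this set. We order the antipodal pairs instead of the vertices. The number of generators is then always odd, and so it exceeds $m(\Delta)$ when $m(\Delta)$ is even. The price is that two antipodal vertices of a link must now be placed at the same point, and the link can be flexible in that position.

The central step is to control those flexes. Working in characteristic two, and using the differentiation technique of Papadakis-Petrotou \cite{PP} (see also \cite{KX}), we show that every flex is carried by large cross-polytopes in the link (Proposition \ref{prop flex bound}). If there are few such cross-polytopes, they make enough generators redundant to compensate for the flexes. If there are many, they contain a dense subgraph which is inessential in $\Delta$, and we apply our second result. It needs no symmetry.

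\begin{theorem} \label{thm intro relative} (Theorem \ref{thm relative})
Let $\Delta$ be a normal pseudomanifold of dimension $d-1 \geq 3$. Let $X$ be a connected subgraph of $\Delta$ of minimal degree at least $d-1$, all of whose closed walks are null-homotopic in $\Delta$. Then
\[ g_2(\Delta) \geq \binom{d+1}{2}m(\Delta)+f_1(X)-df_0(X)+\binom{d+1}{2} . \]
\end{theorem}
\noindent
Taking for $X$ the graph of the star of a vertex $v$, we get a common strengthening of (\ref{eqn MN}) and of Kalai's inequality $g_2(\Delta) \geq g_2(\lk v)$ \cite{Ka}. Averages over orderings relative to a subcomplex were used earlier in \cite{MN2}, for manifolds with boundary.

The paper is arranged as follows. Section \ref{s prelim} fixes notation and collects the results which we quote. In Section \ref{s motions}, we bound the average number of components of a coloured graph by its motions. Section \ref{s hinge} describes the motions of a coloured pseudomanifold. In Section \ref{s two bounds}, we derive lower bounds for $g_2$ from the two kinds of orderings, and in Section \ref{s main} we combine them to prove Theorem \ref{thm intro main}.

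\section{Preliminaries} \label{s prelim}

\subsection{Simplicial complexes and basic notations} \label{ss notation}
Throughout, $d \geq 4$ and
\[ \kappa=\binom{d+1}{2}, \qquad b=\binom{d}{2}-d=\kappa-2d . \]
All complexes and graphs are finite. A pure simplicial complex is a {\it normal pseudomanifold} if every face of codimension one (a {\it ridge}) lies in exactly two facets, and the link of every face of codimension at least two, including the empty face, is connected. Its links of positive dimension are again normal pseudomanifolds, and any two of its facets are joined by a sequence of facets in which consecutive members share a ridge \cite[Section 2]{BD1}.

The letter $\Delta$ always denotes a normal pseudomanifold of dimension $d-1$. We put
\[ \varepsilon(\Delta)=g_2(\Delta)-\kappa\, m(\Delta) . \]
For a normal pseudomanifold $\Gamma$ of dimension $d-2$, such as a vertex link of $\Delta$, we have
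\[ g_2(\Gamma)=f_1(\Gamma)-(d-1)f_0(\Gamma)+\binom{d}{2} . \]
Notions defined for graphs are applied to a complex through its $1$-skeleton.

\subsection{Central symmetry}
We say that $\Delta$ is {\it centrally symmetric} if it has a simplicial involution $v \mapsto -v$ which preserves no non-empty face. Then $v$ and $-v$ are distinct and not adjacent. Both $f_0$ and $f_1$ are even, and hence
\begin{equation} \label{eqn parity}
 \varepsilon(\Delta) \equiv b \pmod 2 \qquad \mbox{if $m(\Delta)$ is even}.
\end{equation}

For a finite set $T$, let $\cp_T$ be the boundary complex of the cross-polytope with vertices $a^+, a^-$ ($a \in T$). Its facets contain one of $a^+$, $a^-$ for each $a \in T$, and we call them the {\it lifts} of $T$. When $T$ is a set of antipodal pairs of vertices of $\Delta$, the symbols $a^+$ and $a^-$ denote the two members of the pair $a$.

\subsection{Generators of the fundamental group}
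Homotopies of paths are taken in $\Delta$ and fix the end points. The following is a variant of the argument in \cite{MN}.

\begin{lemma} \label{lem generators}
Let $X$ be empty, or a connected subgraph of $\Delta$ whose closed walks are null-homotopic. Order the vertices of $\Delta$ linearly, and for each vertex $v$ let $A_v$ be a set of earlier neighbours of $v$. Suppose that every edge from $v$ to an earlier vertex is homotopic to a path whose first edge lies in $X$ or ends in $A_v$, and whose other edges have both ends earlier than $v$. Then
\[ m(\Delta) \leq \sum_v |A_v|-f_0(\Delta)+\max(f_0(X),1) . \]
\end{lemma}

\begin{proof}
Let $H$ be the graph on all vertices of $\Delta$ formed by a spanning tree of $X$ and the edges $vx$ with $x \in A_v$. Every edge of $X$ is homotopic to a path in the tree. By induction on its later end, every edge of $\Delta$ is then homotopic to a path in $H$. Hence $H$ is connected and $\pi_1(H) \rightarrow \pi_1(\Delta)$ is onto. The rank of $\pi_1(H)$ is $f_1(H)-f_0(\Delta)+1$.
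\end{proof}

The {\it lower link} of $v$ is the subgraph of $\lk v$ induced on the vertices earlier than $v$. If $x$ and $y$ lie in the same component of it, then the edge $vy$ is homotopic to the edge $vx$ followed by a path in the lower link. Thus the hypothesis of Lemma \ref{lem generators} only has to be checked for one vertex in each component of the lower link.

\subsection{Two results in low dimension}
The next two theorems are used only for $d=4$ and $d=5$ respectively. For a graph $\Gamma$, let $c(\Gamma)$ be its number of components, with $c(\emptyset)=0$. A {\it stacked sphere} is an iterated connected sum, along facets, of boundaries of simplices.

\begin{theorem} \cite{BDSS} \label{thm BDSS}
Let $\Gamma$ be a triangulated $2$-sphere with $n$ vertices. For a set $W$ of vertices, let $\Gamma_W$ be the subgraph induced on $W$. Then
\[ \frac{1}{n+1}\sum_W \frac{c(\Gamma_W)-1}{\binom{n}{|W|}} \leq \frac{n-8}{20}, \]
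with equality if and only if $\Gamma$ is stacked.
\end{theorem}

\begin{theorem} \cite{Wa}, \cite{NN}, \cite[Theorem 5.4]{Zh} \label{thm small g2}
A normal $3$-dimensional pseudomanifold with $g_2 \leq 2$ is an iterated connected sum, along facets, of complexes of the following kinds:
\begin{enumerate}
\item the boundary of the $4$-simplex ($g_2=0$);
\item the join of a cycle with the boundary of a triangle ($g_2=1$);
\item the stellar subdivision at a triangle of a $3$-sphere with $g_2=1$ ($g_2=2$);
\item the boundary of the $4$-dimensional cross-polytope ($g_2=2$).
\end{enumerate}
\end{theorem}

The cited results concern manifolds. This is no restriction: a vertex link has $g_2 \leq 2$ by Kalai's inequality, while a closed surface other than the sphere has $g_2 \geq 3$. Recall also that $g_2$ is additive under connected sums.

\section{Motions and components of coloured graphs} \label{s motions}

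\subsection{Motions}
A {\it colouring} of a graph $\Gamma$ is a surjection $x \mapsto [x]$ from its vertices to a set $I$, such that adjacent vertices have different colours. In this section and the next, every coloured graph has at least $d$ colours.

Let $\K$ be the field of rational functions over $\mathbb{F}_2$ in the variables $p_{a,i}$ ($a \in I$, $1 \leq i \leq d$). A {\it configuration} is a $\K$-vector space $U$ with a spanning family of vectors $(p_a)_{a \in I}$. We write $p_x$ for $p_{[x]}$. The {\it generic configuration} is $\K^d$ with $p_a=(p_{a,1}, \ldots, p_{a,d})$. Any $d$ of these vectors form a basis. We regard $\wedge^jU^*$ as the space of alternating $j$-forms on $U$, and denote the contraction with a vector $p$ by $\iota_p$.

\begin{definition}
Let $N$ be a set of vertices of $\Gamma$. Define $Z^j_N(\Gamma,U)$ to be the space of families $(z_x)$ of elements of $\wedge^jU^*$, indexed by the vertices of $\Gamma$, such that $z_x=0$ for $x \in N$ and
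\begin{equation} \label{eqn motion}
 \iota_{p_x}z_x=0 \quad \mbox{for every vertex $x$}, \qquad \iota_{p_y}z_x+\iota_{p_x}z_y=0 \quad \mbox{for every edge $xy$}.
\end{equation}
We omit $N$ if it is empty, and $U$ if it is the generic configuration. The families $z_x=\iota_{p_x}A$ with $A \in \wedge^{j+1}U^*$ are called {\it trivial}. Since the vectors $p_x$ span $U$, a trivial family determines $A$. The elements of $Z^1(\Gamma,U)$ are called {\it motions}, and we set
\[ \fl(\Gamma)=\dim Z^1(\Gamma)-\binom{d}{2} . \]
\end{definition}

Motions are the infinitesimal motions of rigidity theory, written in homogeneous coordinates. We have $\fl(\Gamma)=0$ exactly when all motions in the generic configuration are trivial.

\begin{lemma} \label{lem Z}
\begin{enumerate}
\item Let $U \rightarrow U'$ be a linear surjection with kernel of dimension $k$, and give $U'$ the image configuration. Then
\[ \dim Z^j_N(\Gamma,U) \leq \sum_i \binom{k}{j-i}\dim Z^i_N(\Gamma,U') . \]
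\item If all elements of $Z^1(\Gamma,U)$ are trivial, then so are all elements of $Z^j(\Gamma,U)$ for $j \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $U^*=U'^* \oplus D$, and grade $\wedge U^*=\wedge U'^* \otimes \wedge D$ by the degree in $D$. The operator $\iota_p$ is the sum of the contraction on the first factor, which preserves this degree, and of an operator which lowers it. Hence the component of highest degree of an element of $Z^j_N(\Gamma,U)$ lies in $Z^i_N(\Gamma,U') \otimes \wedge^{j-i}D$ for some $i$. Passing to the associated graded space gives the inequality.

For (2), let $z \in Z^j(\Gamma,U)$ and $u_2, \ldots, u_j \in U$. The forms $z_x(\,\cdot\,,u_2, \ldots, u_j)$ make up a motion. So they equal $A(p_x,\,\cdot\,,u_2, \ldots, u_j)$ for a unique alternating $2$-form $A(\,\cdot\,,\,\cdot\,,u_2, \ldots, u_j)$. Since the $p_x$ span $U$, the function $A$ is multilinear and alternating in its last $j$ arguments. It is also alternating in its first two arguments, and therefore $A \in \wedge^{j+1}U^*$.
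\end{proof}

We shall often use that an alternating form of degree at least two is zero if its contractions with the vectors of a hyperplane are zero.

\begin{lemma} \label{lem gluing}
The complete graph $K_d$ has $\fl(K_d)=0$. Suppose that two subgraphs $\Gamma_1$ and $\Gamma_2$ cover the vertices of $\Gamma$ and share $d-1$ vertices of distinct colours. If $\fl(\Gamma_2)=0$, then $\fl(\Gamma) \leq \fl(\Gamma_1)$.
\end{lemma}

\begin{proof}
For $K_d$ the vectors $p_x$ form a basis, and $A(p_x,p_y)=z_x(p_y)$ defines an alternating form. For the second assertion, a motion of $\Gamma$ which vanishes on $\Gamma_1$ is given on $\Gamma_2$ by a $2$-form whose contractions with $d-1$ independent vectors are zero. So it vanishes.
\end{proof}

\begin{lemma} \label{lem higher Z}
Let $\Gamma$ be a coloured normal pseudomanifold of dimension $d-2$. Then $\dim Z^j(\Gamma) \leq \binom{d}{j+1}$ for all $j \geq 2$.
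\end{lemma}

\begin{proof}
Let $\K^d \rightarrow U'=\K^{d-1}$ forget the last coordinate. The vertices of a facet give a basis of $U'$, and so an element of $Z^1(\Gamma,U')$ is given on each facet by a unique alternating $2$-form. For two facets sharing a ridge, the two forms have the same contractions with a hyperplane, and hence are equal. Thus all elements of $Z^1(\Gamma,U')$ are trivial. By Lemma \ref{lem Z}, $\dim Z^j(\Gamma) \leq \binom{d-1}{j+1}+\binom{d-1}{j}$ for $j \geq 2$.
\end{proof}

\subsection{The average number of components}
Let $n=|I|$. Adjoin one more element to $I$, order the resulting set uniformly at random, and let $W \subset I$ consist of the colours which precede the new element. A given subset of size $w$ occurs with probability
\[ \frac{1}{(n+1)\binom{n}{w}}=\int_0^1 t^w(1-t)^{n-w}\,dt . \]
Let $\Gamma_W$ be the subgraph induced on the vertices with colour in $W$, and let $c(\Gamma_W;N)$ be the number of its components which do not meet $N$. Expectations are denoted by $\E$. The following is a coloured and relative form of the Koszul homology estimate of Murai \cite{Mu}.

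\begin{proposition} \label{prop average}
For any coloured graph $\Gamma$ and any set $N$ of vertices,
\[ \E\, c(\Gamma_W;N) \leq \frac{1}{d+1}\sum_{j=0}^{d-1} \frac{\dim Z^j_N(\Gamma)}{\binom{d}{j+1}} . \]
\end{proposition}

\begin{proof}
Consider the configuration $\K^I$ with its standard basis $(e_a)$. Let $|W|=w$, and let $e_W^*$ be the exterior product of the coordinate functions indexed by $W$. To a component of $\Gamma_W$ not meeting $N$, attach the family with $z_x=\iota_{e_{[x]}}e_W^*$ for $x$ in the component and $z_x=0$ otherwise. A neighbour of the component which lies outside it has its colour outside $W$, so (\ref{eqn motion}) holds. These families are linearly independent, because $x$ and the monomial $z_x \neq 0$ determine $W$ and the component. Now apply Lemma \ref{lem Z} (1) to the map $\K^I \rightarrow \K^d$, $e_a \mapsto p_a$. Since $Z^j(\Gamma)=0$ for $j \geq d$, we get
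\[ \sum_{|W|=w}c(\Gamma_W;N) \leq \dim Z^{w-1}_N(\Gamma,\K^I) \leq \sum_{j=0}^{d-1}\binom{n-d}{w-1-j}\dim Z^j_N(\Gamma) . \]
Multiply by $t^w(1-t)^{n-w}$, sum over $w \geq 1$ and integrate. The coefficient of $\dim Z^j_N(\Gamma)$ becomes $\int_0^1t^{j+1}(1-t)^{d-j-1}dt$, which is the stated one.
\end{proof}

\begin{corollary} \label{cor local}
Let $\Gamma$ be a coloured normal pseudomanifold of dimension $d-2$.
\begin{enumerate}
\item Let $\overline{\Gamma}$ be the graph obtained from $\Gamma$ by identifying $q \geq 0$ disjoint pairs of vertices of equal colour. Then
\[ \E\, c(\overline{\Gamma}_W)-1 \leq \frac{1}{2\kappa}\left( f_0(\Gamma)-q-2d+\frac{2\fl(\Gamma)}{d-1} \right) . \]
\item If $\fl(\Gamma)=0$ and $N$ contains $d-1$ vertices of distinct colours, then
\[ \E\, c(\Gamma_W;N) \leq \frac{f_0(\Gamma)-|N|}{2\kappa} . \]
\item If the colouring is injective, $\fl(\Gamma)=0$ and $g_2(\Gamma)>0$, then the inequality in (1) is strict.
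\end{enumerate}
\end{corollary}

\begin{proof}
For (1), $\dim Z^0(\overline{\Gamma})=f_0(\Gamma)-q$, and $Z^j(\overline{\Gamma})$ is a subspace of $Z^j(\Gamma)$. By Proposition \ref{prop average} and Lemma \ref{lem higher Z},
\[ \E\, c(\overline{\Gamma}_W) \leq \frac{1}{d+1}\left( \frac{f_0(\Gamma)-q}{d}+\frac{\fl(\Gamma)}{\binom{d}{2}}+d-1 \right), \]
which is the assertion. For (2), every element of $Z^j_N(\Gamma)$ with $j \geq 1$ is trivial by Lemma \ref{lem Z} (2), and then it is zero because it vanishes on $N$. So only the term $j=0$ remains in Proposition \ref{prop average}.

For (3), the edge equations in (\ref{eqn motion}) cut $Z^1(\Gamma)$ out of a space of dimension $(d-1)f_0(\Gamma)$. Their rank is $(d-1)f_0(\Gamma)-\binom{d}{2}<f_1(\Gamma)$. So some edge can be deleted without changing the motions. By Lemma \ref{lem Z} (2), the smaller graph still satisfies the inequality in (1). Deleting the edge does not decrease any $c(\Gamma_W)$, and it increases $c(\Gamma_W)$ when $W$ consists of the colours of its two ends.
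\end{proof}

\section{Hinge functions of coloured pseudomanifolds} \label{s hinge}

In this section, $\Gamma$ is a coloured normal pseudomanifold of dimension $d-2$ in which every colour is used at most twice. We regard $\Gamma$ as a subcomplex of $\cp_I$, and work in the generic configuration $U=\K^d$. For a face $R$, we write $p_R$ for the list of vectors $p_x$ ($x \in R$), and $\langle p_R \rangle$ for their span. The same notation is used for sets of colours.

\subsection{Hinge functions}
Let $z$ be a motion of $\Gamma$. The vertices of a facet $F$ give $d-1$ independent vectors. Hence there is a unique alternating $2$-form $A_F$ on $U$ with $z_x=\iota_{p_x}A_F$ for all $x \in F$. If a ridge $R$ lies in the facets $F$ and $F'$, then $A_F+A_{F'}$ comes from the plane $U/\langle p_R \rangle$. Thus
\begin{equation} \label{eqn hinge}
 A_F+A_{F'}=\Phi(R)\det(p_R,\,\cdot\,,\,\cdot\,)
\end{equation}
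for a scalar $\Phi(R)$. We set $\Phi(R)=0$ if $R$ is a set of $d-2$ vertices of $\cp_I$ which is not a face of $\Gamma$. We call $\Phi$ the {\it hinge function} of $z$. It vanishes if and only if all $A_F$ are equal, that is, $z$ is trivial. So the hinge functions form a space of dimension $\fl(\Gamma)$.

\begin{lemma} \label{lem balance}
For any face $R$ of $\cp_I$ with $d-3$ vertices, $\sum_{x \notin R}\Phi(R \cup x)p_x \in \langle p_R \rangle$.
\end{lemma}

\begin{proof}
Sum (\ref{eqn hinge}) over the ridges containing $R$. Each facet containing $R$ occurs twice, so the sum is zero.
\end{proof}

The next lemma is the reason for working in characteristic two. The last step of its proof is the differentiation argument of \cite{PP}.

\begin{lemma} \label{lem second difference}
Let $R$ be a face of $\cp_I$ with $d-4$ vertices, and let $a \neq a'$ be colours not occurring in $R$. Then $\sum_e\Phi(R \cup e)=0$, where $e$ runs over the four lifts of $\{a,a'\}$.
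\end{lemma}

\begin{proof}
We may assume $R \in \Gamma$. Then $\Lambda=\lk_{\Gamma}R$ is a closed surface. Complete $p_R$ to a basis of $U$ by four standard basis vectors, denoted $e_0, \ldots, e_3$. For a colour $a$ not occurring in $R$, write the image of $p_a$ in $U/\langle p_R \rangle$ as
\[ h_aq_a, \qquad \mbox{where } q_a=e_0+\xi_ae_1+\eta_ae_2+\zeta_ae_3 \mbox{ and } h_a \in \K^{\times}. \]
The change of basis involves only the coordinates of $p_R$. Hence the elements $\xi_a, \eta_a, \zeta_a$ belong to an algebraically independent set of generators of the field $\K$, and we can differentiate with respect to them.

Fix a triangle $t_0$ of $\Lambda$. For each triangle $t$ of $\Lambda$, the form $B_t=A_{R \cup t}+A_{R \cup t_0}$ descends to $U/\langle p_R \rangle$. If an edge $e=xy$ lies in the triangles $t$ and $t'$, then (\ref{eqn hinge}) reads
\[ B_t+B_{t'}=\Psi(e)\det(q_x,q_y,\,\cdot\,,\,\cdot\,), \qquad \Psi(e)=\det(p_R,e_0, \ldots, e_3)\,h_xh_y\,\Phi(R \cup e) . \]
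Define functions on the triangles and on the vertices of $\Lambda$ by
\[ \alpha_t=B_t(e_2,e_3), \quad \beta_t=B_t(e_1,e_3), \quad \rho_t=B_t(e_1,e_2), \quad u_x=B_t(q_x,e_3) \ \mbox{ for $t \ni x$}. \]
Here $u_x$ does not depend on $t$, since $\iota_{p_x}A_{R \cup t}=z_x$. For a function $f$ on triangles put $Df(e)=f_t+f_{t'}$, and for a function $g$ on vertices put $Dg(e)=g_x+g_y$. The sum of $Dg$ over the edges of a triangle is zero, and so
\begin{equation} \label{eqn stokes}
 \sum_eDf(e)\,Dg(e)=0 .
\end{equation}
On the edge $e$ we have
\[ D\alpha=\Psi D\xi, \qquad D\beta=\Psi D\eta, \qquad D\rho=\Psi D\zeta, \qquad Du=\beta_tD\xi+\alpha_tD\eta . \]
It follows that
\[ D(\alpha\beta)=D\alpha\,D\beta+\alpha_tD\beta+\beta_tD\alpha=\Psi^2D\xi\,D\eta+\Psi Du . \]
Multiplying by $D\zeta$ and applying (\ref{eqn stokes}) twice, we obtain
\[ \sum_e\Psi^2D\xi\,D\eta\,D\zeta=\sum_eD(\alpha\beta)\,D\zeta+\sum_eD\rho\,Du=0 . \]
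Let $\Psi_{aa'}$ be the sum of $\Psi(e)$ over the edges of $\Lambda$ with colours $a$ and $a'$. Since squaring is additive, the last identity says that
\[ \sum_{\{a,a'\}}\Psi_{aa'}^2(\xi_a+\xi_{a'})(\eta_a+\eta_{a'})(\zeta_a+\zeta_{a'})=0 . \]
Derivations annihilate squares. Applying $\partial_{\xi_a}\partial_{\eta_a}\partial_{\zeta_{a'}}$ therefore gives $\Psi_{aa'}^2=0$. This proves the lemma, because the factor relating $\Psi(e)$ to $\Phi(R \cup e)$ is non-zero and depends only on the colours of $e$.
\end{proof}

\subsection{An upper bound for $\fl(\Gamma)$}

\begin{notation} \label{not L}
Let $\tau(\Gamma)$ be the number of sets $T$ of $d-2$ colours such that $\cp_T \subset \Gamma$. For a set $S$ of $d-3$ colours, let $L(S)$ be the set of colours $a \notin S$ such that, for every lift $R$ of $S$, at least one of $R \cup a^+$ and $R \cup a^-$ is a face of $\Gamma$. If $L(S) \neq \emptyset$, then $\cp_S \subset \Gamma$.

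For a hinge function $\Phi$, a lift $R$ of $S$ and a colour $a \notin S$, put
\[ \Phi_S(a)=\Phi(R \cup a^+)+\Phi(R \cup a^-) . \]
By Lemma \ref{lem second difference}, changing one sign in $R$ does not change this sum, and so it does not depend on $R$. Let $k_S$ be the dimension of the space of all the functions $\Phi_S$.
\end{notation}

\begin{proposition} \label{prop flex bound}
We have $\fl(\Gamma) \leq \tau(\Gamma)+\sum_Sk_S$, and $k_S \leq \max(0,|L(S)|-3)$ for every $S$. In particular, $\fl(\Gamma)=0$ if $\Gamma$ contains no $\cp_S$ with $|S|=d-3$. This is the case for an injective colouring.
\end{proposition}

\begin{proof}
If all $\Phi_S$ vanish, then $\Phi$ is constant on the lifts of each set $T$ of $d-2$ colours. The constant is zero unless $\cp_T \subset \Gamma$. This gives the first inequality. The function $\Phi_S$ is supported on $L(S)$. By Lemma \ref{lem balance}, it is a linear relation among the images of the $p_a$ ($a \in L(S)$) in $U/\langle p_S \rangle$. Any three of those images are independent, which gives the second inequality.
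\end{proof}

For an injective colouring, Proposition \ref{prop flex bound} is the analogue in characteristic two of the rigidity theorem of Fogelsanger \cite{Fo}.

\subsection{A lower bound for $g_2(\Gamma)$}

\begin{definition}
Let $\G(\Gamma)$ be the graph whose edges are the pairs of colours $\{a,a'\}$ with $\cp_{\{a,a'\}} \subset \Gamma$, and whose vertices are the ends of those edges. This definition makes sense for any number of colours.
\end{definition}

The following lemma is needed only for $d=6$.

\begin{lemma} \label{lem stress}
For every set $S$ of $d-3$ colours,
\[ g_2(\Gamma)+\fl(\Gamma) \geq f_1(\G(\Gamma))+(d-3)k_S . \]
\end{lemma}

\begin{proof}
A {\it stress} is a function $\omega$ on the edges of $\Gamma$ such that $\sum_y\omega(xy)p_y \in \K p_x$ for every vertex $x$. We extend it by zero to non-edges. Stresses are the linear relations among the edge equations which define $Z^1(\Gamma)$, and so they form a space of dimension $g_2(\Gamma)+\fl(\Gamma)$. Consider the linear map
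\[ \psi: \omega \mapsto \left( \omega(s^+a^+)+\omega(s^+a^-) \right)_{s \in S,\ a \notin S} . \]
Each edge of $\G(\Gamma)$ gives a stress, equal to $1$ on its four lifts and to $0$ elsewhere. These stresses are independent and lie in $\ker\psi$. It remains to show that $\psi$ has rank at least $(d-3)k_S$. We may assume $k_S>0$, so that $\cp_S \subset \Gamma$.

Fix $s \in S$ and a hinge function $\Phi$. Let $R=\{a^-: a \in S \setminus \{s\}\}$. Below, $x, y$ are vertices of $\lk_{\Gamma}R$, and $r, r'$ are vertices of $R$. Put $\omega(xy)=\Phi(R \cup \{x,y\})$ for $x \neq y$. By Lemma \ref{lem balance}, there are scalars $\omega(xx)$ and $\omega(xr)$ such that
\[ \sum_y\omega(xy)p_y=\sum_r\omega(xr)p_r \qquad \mbox{for all $x$}. \]
The tensor $\sum_{x,y}\omega(xy)p_x \otimes p_y$ is symmetric and lies in $U \otimes \langle p_R \rangle$. Hence it equals $\sum_{r,r'}\omega(r'r)p_{r'} \otimes p_r$ for a symmetric matrix $(\omega(r'r))$, and then
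\[ \sum_x\omega(xr)p_x=\sum_{r'}\omega(r'r)p_{r'} \qquad \mbox{for all $r$}. \]
By the two displayed identities, the off-diagonal values of $\omega$ form a stress supported on the star of $R$. The row of $\psi(\omega)$ indexed by $s$ is $\Phi_S$. The other rows are zero, because $a^+$ is not in the star of $R$ for $a \in S \setminus \{s\}$. Varying $s$ and $\Phi$ proves the claim.
\end{proof}

\section{Lower bounds for $g_2$ from random orderings} \label{s two bounds}

\subsection{Orderings of the vertices}

\begin{definition}
A non-empty subgraph $X$ of $\Delta$ is {\it admissible} if it is connected, its vertices have degree at least $d-1$ in $X$, and its closed walks are null-homotopic in $\Delta$. We put $\gamma(X)=f_1(X)-df_0(X)+\kappa$. We also regard the empty graph as admissible, with $\gamma(\emptyset)=0$.
\end{definition}

\begin{theorem} \label{thm relative}
Let $X$ be an admissible subgraph of $\Delta$. Then $\varepsilon(\Delta) \geq \gamma(X)$. The inequality is strict if there is a vertex $v \notin X$ such that $g_2(\lk v)>0$, or such that $d=4$ and $\lk v$ is not a stacked sphere.
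\end{theorem}

\begin{proof}
Order the vertices of $\Delta$ uniformly at random. Give each link $\Gamma=\lk v$ the injective colouring. Then $\fl(\Gamma)=0$ by Proposition \ref{prop flex bound}, and the lower link of $v$ is distributed as $\Gamma_W$. Let $N_v$ be the set of neighbours of $v$ in $X$, which is empty for $v \notin X$. Let $A_v$ contain one vertex from each component of the lower link not meeting $N_v$. By Corollary \ref{cor local} (1) and (2),
\begin{equation} \label{eqn Av}
 \E|A_v|-1 \leq \frac{\deg v-2d}{2\kappa} \quad (v \notin X), \qquad \E|A_v| \leq \frac{\deg v-|N_v|}{2\kappa} \quad (v \in X).
\end{equation}
If $X$ is not empty, Lemma \ref{lem generators} gives
\begin{align*}
 m(\Delta) &\leq \sum_{v \in X}\E|A_v|+\sum_{v \notin X}(\E|A_v|-1) \\
 &\leq \frac{f_1(\Delta)-f_1(X)-d(f_0(\Delta)-f_0(X))}{\kappa}=\frac{g_2(\Delta)-\gamma(X)}{\kappa} .
\end{align*}
If $X$ is empty, it gives $m(\Delta) \leq 1+\sum_v(\E|A_v|-1) \leq g_2(\Delta)/\kappa$.

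If $v \notin X$ and $g_2(\lk v)>0$, then (\ref{eqn Av}) is strict at $v$ by Corollary \ref{cor local} (3). If $d=4$ and $g_2(\lk v)=0$, then $\lk v$ is a $2$-sphere, and by Theorem \ref{thm BDSS} the same is true unless this sphere is stacked.
\end{proof}

\begin{corollary} \label{cor star}
For every vertex $v$, $\varepsilon(\Delta) \geq g_2(\lk v)$. If $\Delta$ is centrally symmetric and $g_2(\lk v)>0$, the inequality is strict.
\end{corollary}

\begin{proof}
The graph $X$ of the star of $v$ is admissible, and $\gamma(X)=g_2(\lk v)$. In the centrally symmetric case, $-v \notin X$ and $\lk(-v)$ is isomorphic to $\lk v$.
\end{proof}

\subsection{Orderings of the antipodal pairs}
From now on $\Delta$ is centrally symmetric. We colour it by the antipodal pairs, so that $[v]=\{v,-v\}$. We write $\Gamma_v$ for $\lk v$ with this colouring, and set
\[ \G_v=\G(\Gamma_v), \qquad q_v=f_0(\G_v) . \]
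If $\cp_S \subset \Gamma_v$, then also $\cp_S \subset \Gamma_{-v}$, and hence $\cp_{S \cup \{[v]\}} \subset \Delta$. In particular, $\G_v=\G_{-v}$.

\begin{lemma} \label{lem enough colours}
If $\Gamma_v$ has fewer than $d$ colours, then $\Gamma_v=\cp_T$ for a set $T$ of $d-1$ colours.
\end{lemma}

\begin{proof}
In this case $\Gamma_v$ is a subcomplex of such a $\cp_T$, of the same dimension. Together with any facet, it contains all the facets of $\cp_T$ which share a ridge with it.
\end{proof}

\begin{proposition} \label{prop symmetric}
Suppose that $m(\Delta)$ is even, and that for every vertex $v$ the link $\Gamma_v$ has at least $d$ colours and satisfies
\begin{equation} \label{eqn few flexes}
 \fl(\Gamma_v) \leq \frac{d-1}{d+1}\,q_v .
\end{equation}
Then $\varepsilon(\Delta) \geq b$.
\end{proposition}

\begin{proof}
Order the antipodal pairs uniformly at random, and refine this to an ordering of the vertices by putting $a^+$ immediately before $a^-$. The lower link of $v$ is then distributed as $(\Gamma_v)_W$. Let $c_v$ be its number of components. Let $\overline{c}_v$ be the number of components after $a^+$ and $a^-$ are identified for every vertex $a$ of $\G_v$. We have $c_v=c_{-v}$ and $\overline{c}_v=\overline{c}_{-v} \leq c_v$. Put
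\[ M=1+\sum_v(c_v-1), \qquad \sigma=\frac{1}{2}\sum_v(c_v-\overline{c}_v) . \]
Then $M$ is odd, and $\sigma$ is a non-negative integer.

We claim that $m(\Delta) \leq M-\sigma$. If $v$ precedes $-v$, let $A_v$ contain one vertex from each of the $c_v$ components, and let $A_{-v}$ contain one vertex from each of the $\overline{c}_{-v}$ components obtained after the identifications. For a vertex $a$ of $\G_v$, the cycle $(v,a^+,-v,a^-)$ lies in an octahedral $2$-sphere contained in $\Delta$, and so it is null-homotopic. Hence the edge from $-v$ to $a^{\pm}$ is homotopic to the path $(-v,a^{\mp},v,a^{\pm})$. Since $v$ is earlier than $-v$, the hypothesis of Lemma \ref{lem generators} holds with $X=\emptyset$. This proves the claim.

Let $\lambda=2/(d+1)$, so that $2\lambda<1$. If $\sigma=0$, then $M \geq m(\Delta)+1$ by parity. If $\sigma \geq 1$, then $M-2\lambda\sigma \geq m(\Delta)+(1-2\lambda)\sigma$. In both cases,
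\begin{equation} \label{eqn pointwise}
 M-2\lambda\sigma \geq m(\Delta)+1-2\lambda .
\end{equation}
On the other hand, Corollary \ref{cor local} (1) with $q=0$ and with $q=q_v$ gives
\[ \E\left( (1-\lambda)c_v+\lambda\overline{c}_v \right)-1 \leq \frac{1}{2\kappa}\left( \deg v-2d+\frac{2\fl(\Gamma_v)}{d-1}-\lambda q_v \right) \leq \frac{\deg v-2d}{2\kappa}, \]
where the last step is (\ref{eqn few flexes}). Summing over $v$, we get $\E(M-2\lambda\sigma) \leq g_2(\Delta)/\kappa$. Together with (\ref{eqn pointwise}), this gives $\varepsilon(\Delta) \geq \kappa(1-2\lambda)=b$.
\end{proof}

The same ordering bounds the fundamental group of the quotient space $\Delta/\pm$, which need not be a simplicial complex. We write $m(\Delta/\pm)$ for its minimal number of generators.

\begin{theorem} \label{thm quotient}
Suppose that $\Delta$ contains no $\cp_T$, where $T$ is a set of $d-2$ antipodal pairs. Then $g_2(\Delta) \geq \kappa\,(2m(\Delta/\pm)-1)$.
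\end{theorem}

\begin{proof}
By Lemma \ref{lem enough colours} and Proposition \ref{prop flex bound}, every $\Gamma_v$ has at least $d$ colours and $\fl(\Gamma_v)=0$. With $M$ as above, Corollary \ref{cor local} (1) gives $\E M \leq g_2(\Delta)/\kappa$. Now let every $A_v$ contain one vertex from each component of the lower link, with $A_{-v}=-A_v$. The graph $H$ in the proof of Lemma \ref{lem generators} is then invariant, and every edge of $\Delta/\pm$ is homotopic to a path in $H/\pm$. The fundamental group of $H/\pm$ has rank $(M+1)/2$, and so $M \geq 2m(\Delta/\pm)-1$.
\end{proof}

\begin{remark}
For $d \geq 5$, the sphere $\cp_T$ in Theorem \ref{thm quotient} is simply connected, and so it would produce an element of order two in $\pi_1(\Delta/\pm)$. Hence the theorem applies whenever $d \geq 5$ and this group has no such element.
\end{remark}

\section{The lower bound theorem for centrally symmetric pseudomanifolds} \label{s main}

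\subsection{Dense admissible subgraphs}
We first show that a link with many cross-polytopes yields a subgraph to which Theorem \ref{thm relative} applies.

\begin{lemma} \label{lem dense}
If $\G_v$ has a non-empty subgraph of average degree at least $d-2$, then $\Delta$ has an admissible subgraph $X$ with $\gamma(X) \geq b$.
\end{lemma}

\begin{proof}
Choose such a subgraph with the least number $n$ of vertices, and let $e$ be its number of edges. By minimality it is connected, and all its degrees exceed $(d-2)/2$. The lifts of its edges form a connected subgraph of $\Gamma_v \cap \Gamma_{-v}$. The suspension of this graph with apexes $v$ and $-v$ is a simply connected subcomplex of $\Delta$. Let $X$ be its $1$-skeleton. All degrees in $X$ exceed $d$, and
\[ \gamma(X)=4e+4n-2d(n+1)+\kappa=b+2\left( 2e-(d-2)n \right) \geq b . \qedhere \]
\end{proof}

\begin{lemma} \label{lem cones}
Define the sets $L(S)$ with respect to $\Gamma_v$. Then $\Delta$ has an admissible subgraph $X$ with $\gamma(X) \geq b$ in each of the following cases:
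\begin{enumerate}
\item $d \geq 7$ and $|L(S)| \geq 4$ for some $S$;
\item $d=6$ and $|L(S)| \geq 6$ for some $S$;
\item $d=6$ and $|L(S)|, |L(S')| \geq 4$ for some $S$, $S'$ with $|S \cap S'|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $L(S) \neq \emptyset$. Then $O_S=\cp_{S \cup \{[v]\}}$ is a simply connected subcomplex of $\Delta$. It has $2(d-2)$ vertices, each of degree $2(d-3) \geq d-1$, and the value of $\gamma$ on its graph is $b-4d+12$.

Let $x$ be a vertex of $\Delta$ with $[x] \in L(S)$. Let $P(x,S)$ be the complex generated by the facets $F$ of $O_S$ with $F \cup x \in \Delta$. For each lift $R$ of $S$, one of $R \cup \{v,x\}$ and $R \cup \{v,-x\}$ is a face of $\Delta$. By central symmetry, $P(x,S)$ therefore contains at least one facet from every antipodal pair of facets of $O_S$. We draw two conclusions.

First, $P(x,S)$ is connected, because it has more than two facets, and two facets of $O_S$ meet unless they are antipodal. Second, $P(x,S)$ misses at most one vertex of $O_S$. Indeed, it cannot miss both members of an antipodal pair. If it missed two vertices $y$ and $y'$ of different colours, it would contain neither a facet through $y$ and $-y'$ nor the antipode of that facet. Thus $P(x,S)$ has at least $2d-5$ vertices.

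For (1) and (2), attach to $O_S$ the cones $x*P(x,S)$ for all the $2|L(S)|$ vertices $x$ with $[x] \in L(S)$. The bases are connected, so the resulting subcomplex of $\Delta$ is simply connected. Its graph $X$ is admissible, and
\[ \gamma(X) \geq b-4d+12+2|L(S)|(d-5) . \]
This is at least $b$ in both cases.

For (3), we have $b=9$. The spheres $O_S$ and $O_{S'}$ meet in an octahedral $2$-sphere. Their union is simply connected and has $10$ vertices and $36$ edges, so its graph has $\gamma=-3$. Choose three-element sets $L \subset L(S) \setminus S'$ and $L' \subset L(S') \setminus S$. Attach the cone $x*P(x,S)$ whenever $[x] \in L$, and the cone $x*P(x,S')$ whenever $[x] \in L'$. Each base has at least $7$ vertices. If $[x] \in L \cap L'$, the two bases each contain at least five of the six vertices of $O_S \cap O_{S'}$, so their union is connected, and it has at least $7+7-6=8$ vertices. Hence the resulting complex is simply connected, and each of the $12$ cones contributes at least $1$ to $\gamma$. Its graph $X$ is admissible with $\gamma(X) \geq 9$.
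\end{proof}

\subsection{Proof of the lower bound}

\begin{theorem} \label{thm main}
Let $\Delta$ be a centrally symmetric normal pseudomanifold of dimension $d-1 \geq 3$. If $m(\Delta)$ is even, then
\[ g_2(\Delta) \geq \binom{d+1}{2}m(\Delta)+\binom{d}{2}-d . \]
\end{theorem}

\begin{proof}
Suppose not. By (\ref{eqn parity}), $\varepsilon(\Delta) \leq b-2$. Fix a vertex $v$, and write $\Gamma=\Gamma_v$, $\G=\G_v$ and $q=q_v$. We shall show that $\Gamma$ has at least $d$ colours and satisfies (\ref{eqn few flexes}). Since $v$ is arbitrary, this contradicts Proposition \ref{prop symmetric}.

\smallskip
\noindent
{\it The case $d=4$.} Here $b=2$, so $\varepsilon(\Delta) \leq 0$. By Theorem \ref{thm relative} with $X=\emptyset$, the link $\Gamma$ is a stacked sphere. Its graph is obtained by gluing copies of $K_4$ along triangles. Hence it has at least four colours, and $\fl(\Gamma)=0$ by Lemma \ref{lem gluing}.

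\smallskip
We now assume $d \geq 5$, so that $b-2>0$. By Corollary \ref{cor star},
\begin{equation} \label{eqn small link}
 g_2(\Gamma) \leq b-3 .
\end{equation}
By Theorem \ref{thm relative}, no admissible subgraph has $\gamma(X) \geq b$. Thus none of the cases of Lemma \ref{lem cones} occurs, and by Lemma \ref{lem dense},
\begin{equation} \label{eqn sparse}
 \mbox{every non-empty subgraph of $\G$ has average degree less than $d-2$}.
\end{equation}
In particular, $\G$ does not contain $K_{d-1}$. By Lemma \ref{lem enough colours}, $\Gamma$ has at least $d$ colours.

\smallskip
\noindent
{\it The case $d=5$.} By (\ref{eqn small link}), $g_2(\Gamma) \leq 2$, and so Theorem \ref{thm small g2} applies. The graph of a complex of kind (1) or (2) has a spanning subgraph obtained by gluing copies of $K_5$ along copies of $K_4$. By Lemma \ref{lem gluing}, these complexes and their connected sums have $\fl=0$ for every colouring. So does a complex of kind (3), since the subdivision keeps all edges and joins the new vertex to all vertices of an old facet. Hence $\fl(\Gamma)=0$ unless $\Gamma$ has a summand $O$ of kind (4). In that case all other summands are of kind (1).

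Let $i$ be the number of colours used twice in $O$. Each of them occupies one of the four non-edges of $O$, and any two of them are adjacent in $\G$. Thus $i \leq 3$ by (\ref{eqn sparse}), and $O$ has $8-i \geq 5$ colours. By Lemma \ref{lem gluing}, $\fl(\Gamma) \leq \fl(O)$. We apply Proposition \ref{prop flex bound} to $O$.
\begin{itemize}
\item If $i \leq 1$, then $\fl(O)=0$.
\item If $i=2$, then $\tau(O)=0$. Only one set $L(S)$ can be non-empty, and it has at most four elements. So $\fl(O) \leq 1$.
\item If $i=3$, then $\tau(O)=1$ and all $|L(S)| \leq 3$. So $\fl(O) \leq 1$.
\end{itemize}
In the last two cases $q \geq 2$. Therefore $\fl(\Gamma) \leq \frac{2}{3}q$, which is (\ref{eqn few flexes}).

\smallskip
\noindent
{\it The case $d \geq 6$.} Write $e=f_1(\G)$ and $\tau=\tau(\Gamma)$. Every set counted by $\tau$ is a clique of size $d-2$ in $\G$. By (\ref{eqn sparse}), the vertices of $\G$ can be ordered so that each has at most $d-3$ earlier neighbours. A clique of size $d-2$ then consists of its last vertex and all the earlier neighbours of that vertex. Count the $d-3$ edges at the last vertex of each such clique, and also the remaining edges of the clique whose last vertex comes first. We obtain
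\begin{equation} \label{eqn cliques}
 e \geq (d-3)\tau+\binom{d-3}{2} \qquad \mbox{if $\tau>0$}.
\end{equation}
By (\ref{eqn sparse}) we also have $2e \leq (d-2)q$. If all $k_S$ vanish, Proposition \ref{prop flex bound} now gives
\[ \fl(\Gamma) \leq \tau \leq \frac{d-2}{2(d-3)}\,q \leq \frac{2}{3}\,q \leq \frac{d-1}{d+1}\,q . \]
For $d \geq 7$, all $k_S$ do vanish, by Proposition \ref{prop flex bound} and Lemma \ref{lem cones} (1).

It remains to treat $d=6$ with $k=\max_Sk_S \geq 1$. By Proposition \ref{prop flex bound} and Lemma \ref{lem cones} (2), $k \leq 2$. Let $t$ be the number of sets $S$ with $k_S>0$. These sets are triangles of $\G$, and by Lemma \ref{lem cones} (3) no two of them share an edge. Hence $3 \leq 3t \leq e$ and $q \geq 3$. With (\ref{eqn cliques}), we get $3\tau \leq e-3$, whether or not $\tau=0$. Proposition \ref{prop flex bound} gives $\fl(\Gamma) \leq \tau+kt$. By (\ref{eqn small link}) and Lemma \ref{lem stress},
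\[ 6 \geq g_2(\Gamma) \geq e+3k-\tau-kt \geq 3k+1+\frac{(2-k)e}{3} . \]
This forces $k=1$ and $e \leq 6$. If $\tau=0$, then $t \leq 2$. If $\tau>0$, then $\G=K_4$ and $\tau=t=1$. In both cases $\fl(\Gamma) \leq 2<\frac{5}{7}q$, and (\ref{eqn few flexes}) holds.
\end{proof}

For odd $m(\Delta)$, the inequality (\ref{eqn floor}) follows from (\ref{eqn MN}), which is the case $X=\emptyset$ of Theorem \ref{thm relative}, because $\kappa>b$.

\subsection{Sharpness}
The following standard constructions complete the proof of Theorem \ref{thm intro main}.

\begin{example} \label{ex sharp}
For each $k \geq 0$, adding $k$ handles to a sufficiently long stacked sphere gives a triangulated closed $(d-1)$-manifold $Y_k$ with $g_2(Y_k)=\kappa k$, whose fundamental group is free of rank $k$ (\cite{Wa}, \cite{Ka}).
\begin{enumerate}
\item Take the boundary of the $d$-dimensional cross-polytope, which has $g_2=b$. Form its connected sum with two copies of $Y_k$, symmetrically along a pair of antipodal facets. The result is centrally symmetric, its fundamental group is free of rank $2k$, and $g_2=2k\kappa+b$.
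\item For $k \geq 1$, a connected double cover of $Y_k$ is centrally symmetric under the deck transformation. Its fundamental group is free of rank $2k-1$. Both $f_0$ and $f_1$ are doubled, and so $g_2=2g_2(Y_k)-\kappa=(2k-1)\kappa$.
\end{enumerate}
Thus both values in Theorem \ref{thm intro main} are attained by manifolds.
\end{example}

\end{document}
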